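\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\biex}{biex}
\DeclareMathOperator{\zar}{zar}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}

\title{The order of magnitude in minimum degree stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be $3$-chromatic and let $g$ be least with $H\nrightarrow C_{2g+1}$. Xue proved that, for $d>2/(2g+1)$, every $H$-free $n$-vertex graph of minimum degree at least $dn$ can be made bipartite by deleting $O(n^{2-\rho})$ edges, for a small $\rho>0$. He asked for the true order of magnitude. We determine it in terms of Zarankiewicz numbers, up to an additive constant, for every such $H$ and every such $d<1/2$ with $1/d\notin\mathbb Z$. For the blow-up $C_{2g-1}[t]$, $t\ge2$, it is $\Theta(\ex(n,K_{t,t}))$, with no exceptional $d$. In general it depends on $d$ and can be far larger than Allen's function $\biex(n,H)$. For $H$ of any chromatic number at least $3$ we prove an analogous formula, and the explicit bound $O(n^{2-1/(\Delta(H)-1)})$ everywhere above the stability threshold.
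\end{abstract}

\section{Introduction}

Throughout, $H$ is a fixed graph with $h$ vertices and $\chi(H)=r+1\ge3$. We write $H\to T$ if there is a homomorphism from $H$ to $T$, and $F[t]$ for the $t$-blow-up of $F$. Let $\gamma_r(G)$ be the least number of edges whose deletion makes $G$ $r$-partite. For $0<d<1-1/r$ and large $n$, put
\[
D_H(n,d)=\max\{\gamma_r(G):\ v(G)=n,\ \delta(G)\ge dn,\ H\not\subseteq G\}.
\]
This is non-increasing in $d$. The \emph{stability threshold} is $\delta_H=\inf\{d: D_H(n,d)=o(n^2)\}$. Implied constants may depend on $H$ and $d$.

\subsection{Previous results}

Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} proved that $D_{K_{r+1}}(n,d)=0$ for $d>\frac{3r-4}{3r-1}$. In the same range of $d$, Alon and Sudakov \cite{AS} proved $D_H(n,d)=O(n^{2-\rho})$ for every $H$. Allen \cite{Allen} showed that the correct order in this range is $\biex(n,H)$. This is the Tur\'an number of the family of graphs induced by two colour classes in proper $(r+1)$-colourings of $H$.

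The threshold $\delta_H$ can be smaller than $\frac{3r-4}{3r-1}$. If $r=2$ and $g\ge2$ is least with $H\nrightarrow C_{2g+1}$, then $\delta_H=2/(2g+1)$, by {\L}uczak and Simonovits \cite{LS} and Illingworth \cite{Ill}. Illingworth also determined $\delta_H$ for many graphs with $r\ge3$, and showed that always
\begin{equation}\label{eq:range}
\frac{r-2}{r-1}<\delta_H\le\frac{3r-4}{3r-1}.
\end{equation}

Answering a question of Illingworth, Xue \cite{Xue} proved that $D_H(n,d)=O(n^{2-\rho})$ whenever $r=2$ and $d>\delta_H$. For $H\subseteq C_\ell[t]$ with $\ell=2g-1$, his proof gives $\rho=\min\{1/5,\alpha/(5\ell)\}$. Here $\alpha>0$ is such that $C_\ell[t]$-free graphs have at most $n^{\ell-\alpha}$ copies of $C_\ell$; the standard argument via \cite{Erd} gives $\alpha$ about $t^{1-\ell}$. Xue closed by asking for the order of magnitude of $D_H(n,d)$.

To our knowledge, Xue's is the best general bound for $r=2$ below Allen's range, and for $r\ge3$ the best general bound there is $o(n^2)$. The different question of when $D_H(n,d)=0$ is studied in \cite{NWX} for $3$-chromatic graphs and in \cite{Hu} for clique joins of odd cycles.

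\subsection{New results}

We begin with three concrete statements.

\begin{theorem}\label{thm:blow}
Let $t\ge2$.
\begin{enumerate}
\item[(a)] If $g\ge2$, $H=C_{2g-1}[t]$ and $\frac2{2g+1}<d<\frac12$, then $D_H(n,d)=\Theta(\ex(n,K_{t,t}))$.
\item[(b)] Let $g\ge4$, and let $H$ be the blow-up of $C_{2g-1}$ with two consecutive classes of size $1$ and all other classes of size $t$. Then
\[
D_H(n,d)=\begin{cases}\Theta(\ex(n,K_{t,t}))&\text{if }\frac2{2g+1}<d<\frac14,\\ O(1)&\text{if }\frac14<d<\frac12.\end{cases}
\]
\item[(c)] Let $H=F[t]$, where $\chi(F)=r+1\ge3$ and $F$ has no induced even cycle. If $\delta_H<d<1-1/r$, then $D_H(n,d)=\Omega(\ex(n,K_{t,t}))$ and $D_H(n,d)=O(n^{2-1/t})$.
\end{enumerate}
\end{theorem}

Recall that $\ex(n,K_{t,t})=O(n^{2-1/t})$ \cite{KST}, and that this is tight for $t=2,3$ \cite{Brown}. The graph in (b) has a colour-critical edge, so $\biex(n,H)=0$ for large $n$. Thus Allen's formula does not extend down to $\delta_H$. We now describe the formula that does.

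A \emph{bigraph} is a bipartite graph with a specified first and second side. Containment of bigraphs must respect the sides. Let $\cB$ be the finite set of isomorphism types of bigraphs with at most $h$ vertices, at least one edge and no isolated vertex. For $\cF\subseteq\cB$, the Zarankiewicz number $\zar(n,\cF)$ is the maximum number of edges in a bigraph with $n$ vertices on each side that contains no member of $\cF$.

A \emph{marked graph} is a finite graph $T$ with a distinguished matching $M(T)$ of \emph{marked} edges, each with an arbitrary fixed orientation. Its other edges are \emph{solid}. For a homomorphism $\varphi:H\to T$ and a marked edge $e=uv$, let $H_{\varphi,e}$ be the bigraph formed by the edges of $H$ mapped to $e$ and their ends. Its first side lies in $\varphi^{-1}(u)$. A \emph{blocker} for $T$ is a choice of families $\cF_e\subseteq\cB$, $e\in M(T)$, such that every homomorphism $\varphi:H\to T$ has $H_{\varphi,e}\in\cF_e$ for some $e$. Put
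\[
\Phi_T(n)=\max_{\text{blockers }(\cF_e)}\ \min_{e\in M(T)}\zar(n,\cF_e).
\]
An empty maximum is $0$ and an empty minimum is $n^2$.

A \emph{marked odd cycle} is an odd cycle with a nonempty marked matching. Deleting its marked edges leaves paths with $p_1,\dots,p_k\ge2$ vertices. Its \emph{cost} is $\sum_i\tau(p_i)$, where
\[
\tau(p)=\begin{cases}p/2&\text{if }4\mid p,\\ \lfloor p/2\rfloor+1&\text{otherwise.}\end{cases}
\]
For an integer $m\ge2$, define
\[
\Psi_m(n)=\max\{\Phi_C(n):\ C\text{ is a marked odd cycle of cost at most }m\}.
\]
These cycles have length at most $2m-1$. So $\Psi_m$ is a finite expression in Zarankiewicz numbers that can be computed from $H$ and $m$. Listed by $(p_1,\dots,p_k)$, the only cycle of cost $2$ is $(3)$, the only one of cost $3$ is $(5)$, and those of cost $4$ are $(7)$, $(2,3)$ and $(3,4)$.

\begin{theorem}\label{thm:three}
Let $\chi(H)=3$ and let $g$ be least with $H\nrightarrow C_{2g+1}$. Suppose that $d>\frac2{2g+1}$ and $\frac1{m+1}<d<\frac1m$ for an integer $m\ge2$. Then there are $c,\Lambda>0$ such that, for all large $n$,
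\[
c\,\Psi_m(n)\le D_H(n,d)\le \Lambda\,(\Psi_m(n)+1).
\]
In particular, this holds with $m=g$ when $d=\frac2{2g+1}+\varepsilon$ and $0<\varepsilon<\frac1{g(2g+1)}$.
\end{theorem}

For general $r$, a \emph{$d$-template} is a marked graph $T$ with $\chi(T)>r$, together with a probability distribution $w$ on $V(T)$ such that the solid neighbours of each vertex have total weight greater than $d$. Zero weights are allowed. Let
\[
\Xi_d(n)=\max\{\Phi_T(n):\ T\text{ is a $d$-template}\}.
\]
Every $\Phi_T$ is a maximum of minima of the finitely many functions $\zar(\cdot,\cF)$, $\cF\subseteq\cB$. Hence \emph{only finitely many distinct functions $\Phi_T$ occur}. Write $\Delta(H)$ and $\alpha(H)$ for the maximum degree and the independence number of $H$.

\begin{theorem}\label{thm:general}
Let $\chi(H)=r+1\ge3$ and $s=\min\{\Delta(H)-1,\alpha(H)\}$.
\begin{enumerate}
\item[(a)] For every $d\in(\delta_H,1-1/r)$ we have $D_H(n,d)=O(n^{2-1/s})$.
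\item[(b)] For all but finitely many $d\in(\delta_H,1-1/r)$, either $D_H(n,d)=O(1)$ or $D_H(n,d)=\Theta(n+\Xi_d(n))$.
\end{enumerate}
\end{theorem}

These results leave three things undecided. At the values $d=1/m$, $3\le m\le g$, Theorem~\ref{thm:three} and monotonicity only place $D_H$ between $\Omega(\Psi_{m-1})$ and $O(\Psi_m+1)$. When $D_H$ is bounded, we do not determine whether it vanishes. For $r\ge3$ we do not give an explicit finite list of templates.

\paragraph{Method.} We sample a bounded configuration from $G$. It consists of uniformly random vertices and one random monochromatic edge for each of boundedly many candidate $r$-colourings of $G$. These edges become the marked edges of a template. Since the sample has bounded size, we lose only a constant factor, however small $\gamma_r(G)$ is. Sampling was used for this problem by Xue \cite{Xue}. Generating candidate colourings from a small sample is an idea of Goldreich, Goldwasser and Ron \cite{GGR}. The convexity step is the usual proof of Erd\H{o}s's theorem on complete partite hypergraphs \cite{Erd}. Our constructions generalise the standard one behind Allen's lower bound, which inserts a sparse graph into one class of a Tur\'an graph.

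\section{Lower bounds}

In this section and the next, $\frac{r-2}{r-1}<d<1$ and
\[
\kappa:=d-(r-2)(1-d)=1-(r-1)(1-d)>0.
\]

\begin{lemma}\label{lem:rigid}
Let $J$ be a graph and $w$ a probability distribution on $V(J)$ with $w(N(x))\ge d$ for all $x$. In a proper $r$-colouring of $J$, every colour class has weight at least $\kappa$. Moreover, for every vertex $x$ and every colour $j$ other than that of $x$, the neighbours of $x$ of colour $j$ have weight at least $\kappa$.
\end{lemma}

\begin{proof}
A nonempty colour class misses the neighbourhood of each of its vertices. So every class has weight at most $1-d$. The assertions follow from the two expressions for $\kappa$.
\end{proof}

To separate bounded from linear growth, we also need templates in which some vertices are not blown up. A \emph{pinned $d$-template} is a pair $(T,Z)$, where $T$ is a $d$-template and $Z$ is an independent set of weight zero such that no vertex of $Z\cup N(Z)$ lies on a marked edge. We allow $Z=\emptyset$. A homomorphism $\varphi:H\to T$ is \emph{thin} if $|\varphi^{-1}(z)|\le1$ for all $z\in Z$ and each $H_{\varphi,e}$ is a (possibly empty) matching.

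\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(a)] For every fixed $d$-template $T$, we have $D_H(n,d)=\Omega(\Phi_T(n))$.
\item[(b)] If some pinned $d$-template admits no thin homomorphism from $H$, then $D_H(n,d)=\Omega(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The degree inequalities are strict, so we may perturb $w$ to be positive everywhere. Partition $n$ vertices into classes $V_x$, $x\in V(T)$, with $|V_x|=w(x)n+O(1)$. Let $N=\min_x|V_x|=\Omega(n)$. Join $V_x$ completely to $V_y$ for every solid edge $xy$. For large $n$ this gives minimum degree at least $dn$.

We may assume $\Phi_T(n)>0$. Take a blocker $(\cF_e)$ attaining $\Phi_T(n)$, and put $\lambda=(N/n)^2\Phi_T(n)\le N^2$. Passing to random $N$-subsets of both sides shows that $\zar(N,\cF_e)\ge\lambda$. For each marked edge $e=uv$, place between $V_u$ and $V_v$ an $\cF_e$-free bigraph $G_e$ with $N$ vertices on each side and at least $\lambda$ edges. Call the resulting graph $G$. A copy of $H$ in $G$ would give a homomorphism $\varphi:H\to T$ with $H_{\varphi,e}\subseteq G_e$ for every $e$, which the blocker forbids. So $G$ is $H$-free.

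Fix any map $\psi:V(G)\to[r]$. Independently and uniformly, choose a vertex $a_x\in V_x$ for each $x$, and an edge $b_ub_v$ of $G_e$ for each marked $e=uv$, where $b_u\in V_u$. Consider the following edges of $G$, at most $3e(T)$ in number:
\begin{itemize}
\item $a_xa_y$, for each solid edge $xy$;
\item $b_ua_x$, for each end $u$ of a marked edge and each solid edge $ux$;
\item $b_ub_v$, for each marked edge $uv$.
\end{itemize}
Suppose none is monochromatic. Then $x\mapsto\psi(a_x)$ properly colours the graph of solid edges. By Lemma~\ref{lem:rigid}, the solid neighbours of $u$ receive all colours other than $\psi(a_u)$. So $\psi(b_u)=\psi(a_u)$ for each end $u$ of a marked edge. Then $x\mapsto\psi(a_x)$ properly colours all of $T$, a contradiction.

Thus one of the listed edges is always monochromatic. An edge of the three listed types equals a given edge of $G$ with probability at most $N^{-2}$, $(N/\lambda)N^{-1}$ and $1/\lambda$, respectively. Each bound is at most $1/\lambda$. Hence $\psi$ has at least $\lambda/(3e(T))$ monochromatic edges, which proves (a).

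(b) Let $(T,Z)$ be the pinned template. Perturb $w$ to be positive outside $Z$. Build $G$ as above with three changes: $|V_z|=1$ for $z\in Z$; $N=\min_{x\notin Z}|V_x|$; and every $G_e$ is a matching of size $N$. Again $\delta(G)\ge dn$. A copy of $H$ would give a thin homomorphism, so $G$ is $H$-free. Also $G$ contains $N$ copies of $T$ that share only the vertices corresponding to $Z$. They are edge-disjoint because $Z$ is independent. Thus $\gamma_r(G)\ge N=\Omega(n)$.
\end{proof}

\section{Extracting a template}

The next lemma does not involve $H$.

\begin{lemma}\label{lem:extract}
Let $\frac{r-2}{r-1}<d<d^+<1$. There is an integer $R$ such that for every integer $L\ge1$ there is $\beta>0$ with the following property. Let $n$ be large, and let $G$ be an $n$-vertex graph with $\delta(G)\ge d^+n$ and $\gamma:=\gamma_r(G)>0$. Then there are a $d$-template $T$ with $R$ vertices and sets $U_x\subseteq V(G)$, $x\in V(T)$, not necessarily disjoint, such that:
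\begin{enumerate}
\item[(i)] $w$ is supported on a set $B$ that meets every solid edge and no marked edge;
\item[(ii)] if $xy$ is solid, then every vertex of $U_x$ is adjacent to every vertex of $U_y$;
\item[(iii)] if $x$ lies on no marked edge, then $|U_x|\ge L$;
\item[(iv)] if $uv$ is marked, then at least $\beta\gamma$ pairs in $U_u\times U_v$ are adjacent in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k$ with $\exp(-2(d^+-d)^2k)\le\kappa/40$. Then choose $q$ sufficiently large in terms of $k,r,d,d^+$. We use $R=k+q+2r^k$ distinct \emph{labels}: a set $A$ of size $k$, a set $B$ of size $q$, and two labels $u_c,v_c$ for every map $c:A\to[r]$.

\medskip\noindent\emph{Step 1: a random marked graph.}
We define a random map $f$ from the labels to $V(G)$. First choose $f(a)$, $a\in A$, independently and uniformly. For each $c:A\to[r]$, define maps $c',c'':V(G)\to[r]$ as follows.
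\begin{itemize}
\item $c'(y)$ is the least colour missing from $\{c(a):a\in A,\ f(a)\in N_G(y)\}$, or $1$ if no colour is missing.
\item $c''(y)$ is the least colour $j$ that minimises $|N_G(y)\cap(c')^{-1}(j)|$.
\end{itemize}
The colouring $c''$ has at least $\gamma$ monochromatic edges. Choose $(f(u_c),f(v_c))$ uniformly among the ordered pairs of adjacent vertices that have the same colour under $c''$. Let $\omega$ denote all the choices made so far. Finally choose $f(b)$, $b\in B$, uniformly and independently of each other and of $\omega$.

Let $T_f$ be the following marked graph on the labels. Its marked edges are the pairs $u_cv_c$. Its solid edges are the pairs $xb$ with $b\in B$ and $f(x)f(b)\in E(G)$. Let $w$ be uniform on $B$, so that (i) holds. Call $b\in B$ \emph{good} if it has at least $dk$ neighbours in $A$. Consider three events.
\begin{enumerate}
\item[(E1)] Every label has more than $dq$ neighbours in $B$.
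\item[(E2)] All but at most $\kappa q/4$ labels in $B$ are good.
\item[(E3)] For all $c$, all $x\in\{u_c,v_c\}$ and all $j\in[r]$, the set $W=N_G(f(x))\cap(c')^{-1}(j)$ satisfies
\[
\left|\frac{|\{b\in B:f(b)\in W\}|}{q}-\frac{|W|}{n}\right|<\frac\kappa4.
\]
\end{enumerate}
By Hoeffding's inequality, conditioned on $f(b)$, a given $b$ fails to be good with probability at most $\kappa/40$. By Markov's inequality, (E2) fails with probability at most $1/10$.

For (E1), condition on the image of the label in question. For (E3), condition on $\omega$. Hoeffding's inequality then shows that each individual requirement fails with probability exponentially small in $q$, uniformly in $G$. There are $R+2r^{k+1}$ requirements. So for large $q$, all three events hold with probability at least $1/2$.

\medskip\noindent\emph{Step 2: under (E1)--(E3), $T_f$ is a $d$-template.}
The degree condition is (E1). Suppose that $\psi$ is a proper $r$-colouring of $T_f$, and put $c=\psi|_A$.

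By Lemma~\ref{lem:rigid}, each colour appears on at least $\kappa q$ labels of $B$, and hence on a good label. Therefore each colour appears on at most $(1-d)k$ labels of $A$. It follows that a good label $b$ has at least $dk-(r-2)(1-d)k=\kappa k>0$ neighbours in $A$ of each colour other than $\psi(b)$. It has none of colour $\psi(b)$. Thus
\[
c'(f(b))=\psi(b)\qquad\text{for every good }b\in B.
\]

Now let $x\in\{u_c,v_c\}$. It has no neighbour in $B$ of colour $\psi(x)$. By Lemma~\ref{lem:rigid}, it has at least $\kappa q$ neighbours in $B$ of each other colour. By (E2), the sample proportion in (E3) is therefore at most $\kappa/4$ for $j=\psi(x)$, and at least $3\kappa/4$ for every other $j$. By (E3), the colour $j=\psi(x)$ is the unique minimiser of $|N_G(f(x))\cap(c')^{-1}(j)|$. That is, $c''(f(x))=\psi(x)$. Hence
\[
\psi(u_c)=c''(f(u_c))=c''(f(v_c))=\psi(v_c).
\]
This is a contradiction, as $u_cv_c$ is an edge.

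\medskip\noindent\emph{Step 3: blowing up $B$.}
By pigeonhole, there is a fixed $d$-template $T$ on the labels, satisfying (i), with $\Pr(T_f=T)\ge p:=2^{-R^2}$. Now sample $\omega$ once, but sample $L$ independent uniform values for each $f(b)$, $b\in B$. Call the outcome a \emph{success} if all $L^q$ ways of selecting one value for each $b$ give $T_f=T$.

The probability of success is at least $p^{L^q}$. To see this, replicate the variables $f(b)$ one at a time. Each replication raises the conditional probability, given all the other variables, to the $L$th power, and Jensen's inequality applies.

Two of the $qL$ values coincide with probability $O(1/n)$. Put $\beta=p^{L^q}/2$. For large $n$ we can therefore fix $qL$ distinct values for which the probability of success, over $\omega$ alone, is at least $\beta$. Fixing these values does not change the distribution of $\omega$.

For $b\in B$, let $U_b$ be the set of its $L$ values. For $x\notin B$, let $U_x$ be the common neighbourhood in $G$ of $\bigcup_{b\in N_T(x)\cap B}U_b$. Property (ii) holds for edges inside $B$ because success is possible, and for the other solid edges by definition.

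Success implies $f(x)\in U_x$ for every $x\notin B$. For $a\in A$ the vertex $f(a)$ is uniform, so $|U_a|\ge\beta n\ge L$. This gives (iii). Conditioned on $f|_A$, and hence also unconditionally, $(f(u_c),f(v_c))$ equals any given pair with probability at most $1/\gamma$. It is an adjacent pair in $U_{u_c}\times U_{v_c}$ with probability at least $\beta$. This gives (iv).
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\frac{r-2}{r-1}<d<d^+<1$. There is a constant $\Lambda$ such that the following holds for all large $n$ and all $H$-free $n$-vertex graphs $G$ with $\delta(G)\ge d^+n$.
\begin{enumerate}
\item[(a)] If $\gamma_r(G)\ge\Lambda n$, then $\gamma_r(G)\le\Lambda\Phi_T(n)$ for some $d$-template $T$.
\item[(b)] If $\gamma_r(G)\ge\Lambda$, then some pinned $d$-template admits no thin homomorphism from $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma=\gamma_r(G)$. Apply Lemma~\ref{lem:extract} with $L=(h+1)R$, and take $\Lambda$ large in terms of $h,R,\beta$.

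(a) We first make the sets disjoint. For the vertices $x$ on no marked edge, greedily choose pairwise disjoint $h$-sets $X_x\subseteq U_x$. Let $X$ be their union. For a marked edge $e=uv$, let $N_e$ be the number of adjacent pairs in $(U_u\setminus X)\times(U_v\setminus X)$. Then $N_e\ge\beta\gamma-2hRn\ge\beta\gamma/2$.

Give each vertex of $G-X$ an independent uniform label from $V(T)$. For each end $u$ of a marked edge, let $X_u$ consist of the vertices of $U_u\setminus X$ with label $u$. For $e=uv$, the number $e_G(X_u,X_v)$ has mean $N_e/R^2$. Its variance is at most $4nN_e$, since an ordered pair shares a vertex with at most $4n$ ordered pairs. By Chebyshev's inequality, it is below half its mean with probability at most $16R^4n/N_e<1/R$. So we can fix the labels so that
\[
e_G(X_u,X_v)\ge\frac{\beta\gamma}{4R^2}\ge hn\qquad\text{for every marked edge }uv.
\]
All the sets $X_x$ are now pairwise disjoint and have size at least $h$.

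For $e=uv$, let $\cF_e$ consist of the members of $\cB$ not contained in the bigraph $G[X_u,X_v]$. We claim that $(\cF_e)$ is a blocker. Otherwise there is a homomorphism $\varphi:H\to T$ such that $H_{\varphi,e}$ embeds in $G[X_u,X_v]$ for each marked $e=uv$. The marked edges form a matching, so these embeddings have disjoint domains and disjoint images. Extend them to an injection that sends $\varphi^{-1}(x)$ into $X_x$ for every $x$. By (ii), this embeds $H$ in $G$, a contradiction.

Adding isolated vertices to $G[X_u,X_v]$ shows that $\zar(n,\cF_e)\ge e_G(X_u,X_v)$. Hence $\Phi_T(n)\ge\beta\gamma/(4R^2)$.

(b) For each marked edge $uv$, there are more than $4L^2$ adjacent pairs in $U_u\times U_v$. Among them there is either a \emph{star}, meaning $L$ pairs with the same first coordinate or the same second coordinate, or a set of $L$ vertex-disjoint pairs. Indeed, otherwise every vertex lies in fewer than $2L$ pairs, and a maximal disjoint family covers fewer than $2L$ vertices, which meet all the pairs.

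Fix one such structure for each marked edge. If it is a star, call the end of $uv$ corresponding to the common coordinate a \emph{pin}, and call the common vertex the \emph{centre} of that pin. Let $Z\subseteq V(G)$ be the set of centres, so $|Z|\le R$.

For all vertices $x$ of $T$ other than pins, choose pairwise disjoint $h$-sets $X_x\subseteq U_x\setminus Z$ with two further properties. If a marked edge has a star, the set at its non-pin end consists of leaves of the star. If a marked edge $uv$ has disjoint pairs, then $X_u$ and $X_v$ are matched by $h$ of those pairs. This can be done greedily, one vertex or pair at a time. At each step fewer than $hR+R=L$ vertices are unavailable, and each excludes at most one of at least $L$ options.

Form $T'$ from $T$ by making the edges with stars solid and identifying pins that have the same centre. Name each resulting vertex by its centre $z\in Z$, and put $X_z=\{z\}$. By (i), the pins have weight zero and are pairwise non-adjacent. Their neighbours lie in $B$ or are non-pin ends of edges with stars. Also $T\to T'$, so $\chi(T')>r$. Hence $(T',Z)$ is a pinned $d$-template.

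For every solid edge $xy$ of $T'$, the sets $X_x$ and $X_y$ are completely joined in $G$. For every marked edge of $T'$, the two sets are joined by a matching of size $h$. A thin homomorphism $H\to T'$ would therefore give a copy of $H$ in $G$, as in (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of (b)]
For each of the finitely many functions $\phi$ of the form $\Phi_T$, consider the set of $d$ for which some $d$-template $T$ has $\Phi_T=\phi$. Consider also the set $P$ of $d$ for which some pinned $d$-template admits no thin homomorphism from $H$. All these sets are closed downwards. Exclude their finitely many suprema.

For any remaining $d\in(\delta_H,1-1/r)$, there is $d^-\in(\delta_H,d)$ that lies in exactly the same sets as $d$. In particular $\Xi_{d^-}=\Xi_d$. By \eqref{eq:range}, Proposition~\ref{prop:upper} applies to the pair $d^-<d$.

If $d\notin P$, then Proposition~\ref{prop:upper}(b) gives $D_H(n,d)=O(1)$. If $d\in P$, apply Proposition~\ref{prop:lower}(b), and apply Proposition~\ref{prop:lower}(a) to one $d$-template for each function $\phi$ that occurs. This gives $D_H(n,d)=\Omega(n+\Xi_d(n))$. Proposition~\ref{prop:upper}(a) gives the matching upper bound.
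\end{proof}

We record two facts for later use. First,
\begin{equation}\label{eq:hom}
\text{if $d>\delta_H$, then $H\to T$ for every $d$-template $T$.}
\end{equation}
Otherwise the empty families form a blocker, so $\Phi_T(n)=n^2$, and Proposition~\ref{prop:lower}(a) contradicts $d>\delta_H$. Second, by the definition of a blocker, every homomorphism $\varphi:H\to T$ satisfies
\begin{equation}\label{eq:single}
\Phi_T(n)\le\max\{\zar(n,\{H_{\varphi,e}\}):\ e\in M(T),\ H_{\varphi,e}\text{ has an edge}\}.
\end{equation}

\begin{proof}[Proof of (a)]
Fix $d^-\in(\delta_H,d)$. By Proposition~\ref{prop:upper}(a), it suffices to show that $\Phi_T(n)=O(n^{2-1/s})$ uniformly over $d^-$-templates $T$.

By \eqref{eq:hom}, we can choose $\varphi:H\to T$ that maps as few edges as possible to marked edges. Let $e=uv$ be marked and let $y$ be a vertex of $H_{\varphi,e}$, say with $\varphi(y)=u$. If all neighbours of $y$ in $H$ were mapped to $v$, we could move $y$ to a solid neighbour of $v$, contradicting minimality. So $H_{\varphi,e}$ has maximum degree at most $\Delta(H)-1$. Its sides are independent in $H$, so its maximum degree is at most $s$.

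By \eqref{eq:single}, it remains to bound $\zar(n,\{F\})$ for $F\in\cB$ of maximum degree at most $s$. If $s=1$, then $F$ is a matching and the bound $O(n)$ is immediate.

Let $s\ge2$. Let $J$ be the bipartite graph with one side $[h]$ and, for each $s$-set $S\subseteq[h]$, exactly $h$ vertices with neighbourhood $S$ on the other side. Then $J$ is connected and contains $F$ in both orientations. So $\zar(n,\{F\})\le\ex(2n,J)$. A theorem of F\"uredi \cite{Fur} and of Alon, Krivelevich and Sudakov \cite{AKS} states that $\ex(n,J)=O(n^{2-1/s})$ for every bipartite $J$ whose degrees on one side are at most $s$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}

In this section $r=2$. We use two standard facts about the path $1,2,\dots,p$, where $p\ge2$.
\begin{enumerate}
\item[(P1)] Some set of $\tau(p)$ vertices contains a neighbour of every vertex. Take the vertices congruent to $2$ or $3$ modulo $4$, and add $p-1$ if $p\equiv1,2\pmod4$.
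\item[(P2)] Some set of $\tau(p)$ vertices contains no two at distance exactly $2$. Take the vertices congruent to $1$ or $2$ modulo $4$.
\end{enumerate}
The next lemma refines the shortest odd cycle argument of \cite{AES}.

\begin{lemma}\label{lem:cycle}
Let $g,m\ge2$ and $d>\max\{\frac2{2g+1},\frac1{m+1}\}$, and let $(T,Z)$ be a pinned $d$-template. Then one of the following holds.
\begin{enumerate}
\item[(1)] $T-Z$ contains an odd cycle of solid edges of length at most $2g-1$.
\item[(2)] There are an odd cycle $C\subseteq T$ and, for each $z\in Z\cap V(C)$, an edge $e_z$ of $C$ at $z$, with the following property. Marking the edges $e_z$, in addition to those of $M(T)\cap E(C)$, makes $C$ a marked odd cycle of cost at most $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the marked edges and the vertices of $Z$ \emph{obstacles}. A walk is \emph{clear} if it has no marked edge and no internal vertex in $Z$. Choose a closed odd walk $C$ with the fewest obstacles, counted with multiplicity, and subject to this of least length. Then $C$ is a cycle, since splitting at a repeated vertex would give a shorter closed odd walk with no more obstacles. It has the following property.
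\begin{quote}
$(*)$ If distinct $x,y\in V(C)$ are joined by a clear walk of length $\ell$, then the $x$--$y$ arc of $C$ whose length has the parity of $\ell$ is clear and has length at most $\ell$.
\end{quote}
Otherwise, replacing that arc by the walk would contradict the choice of $C$.

Let $S(x)$ be the set of solid neighbours of $x$ outside $Z$, so $w(S(x))>d$. Let $C^{(2)}$ be the graph on $V(C)$ that joins the ends of each arc of length $2$. Since $|C|$ is odd, $C^{(2)}$ is a cycle of length $|C|$. By $(*)$, if $S(x)\cap S(y)\ne\emptyset$ for distinct $x,y\in V(C)$, then $x$ and $y$ are the ends of a clear arc of length $2$.

Suppose first that $C$ has no obstacle. If $|C|=3$, then (1) holds. Otherwise $C^{(2)}$ is triangle-free, so every vertex lies in at most two of the sets $S(x)$, $x\in V(C)$. Hence $|C|d<2$, and again (1) holds. From now on, assume that $C$ has an obstacle.

\medskip\noindent\emph{Counting weight.}
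Let $Y$ be the set of vertices of $C$ both of whose neighbours on $C$ lie in $Z$. Since $Z$ is independent, $Y\cap Z=\emptyset$. Put $X=V(C)\setminus(Y\cup N_C(Y))$. Let $Q$ be the graph on $X$ in which two vertices are adjacent if they are the ends of a clear arc of length $2$.

Since $C$ has an obstacle, $Q$ is a proper subgraph of $C^{(2)}$, and so it is a disjoint union of paths. Taking alternate vertices along these paths gives an independent set $I$ of $Q$, together with a partition of $X$ into $|I|$ \emph{blocks}, each a vertex or an edge of $Q$.

For each $y\in Y$ choose $y'\in S(y)$. We claim that the sets
\[
S(x)\quad(x\in I),\qquad S(y),\ S(y')\quad(y\in Y)
\]
are pairwise disjoint. Two sets indexed by $I$ are disjoint because $I$ is independent in $Q$. A vertex in $S(y)\cap S(y')$ would give a triangle with no obstacle, contrary to the choice of $C$. Any other intersection gives a clear walk from some $y\in Y$ to a different vertex of $X\cup Y$. This contradicts $(*)$, because the only clear arcs starting at $y$ are single edges, and these end in $N_C(Y)$.

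Each of these sets has weight greater than $1/(m+1)$. Therefore
\begin{equation}\label{eq:weight}
|I|+2|Y|\le m.
\end{equation}

\noindent\emph{Choosing the edges $e_z$.}
Orient $C$. \emph{Attach} each $z\in N_C(Y)$ to its successor if that lies in $Y$, and otherwise to its predecessor, which then lies in $Y$. Let $e_z$ be the edge of $C$ at $z$ that does not lead to the vertex to which $z$ is attached.

Now let $z\in Z\cap X$. If the block of $z$ is an edge of $Q$, let $e_z$ be the edge of $C$ at $z$ that is not on the corresponding arc of length $2$. Otherwise let $e_z$ be either edge of $C$ at $z$.

The enlarged set of marked edges is nonempty, as $C$ has an obstacle. It is also a matching. Indeed, by the definition of a pinned template, only a vertex of $Y$ could lie on two of these edges. But the predecessor of each $y\in Y$ is attached to $y$, so the edge between them is not marked.

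Delete the marked edges from $C$. Each $y\in Y$ forms a path component with the one or two vertices attached to it. These components cover $Y\cup N_C(Y)$ and contribute $2|Y|$ to the cost.

The other components partition $X$. By the choice of the $e_z$, each two-vertex block consists of two vertices at distance $2$ in one component. So the union of the sets given by (P2) for these components meets each block at most once. Hence these components contribute at most $|I|$ to the cost. Now (2) follows from \eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\emph{Lower bound.} Let $C$ be a marked odd cycle of cost at most $m$. By (P1), some set of at most $m$ vertices contains a solid neighbour of every vertex. The uniform distribution on this set makes $C$ a $d$-template, since $d<1/m$. Applying Proposition~\ref{prop:lower}(a) to the finitely many such $C$ gives $D_H(n,d)=\Omega(\Psi_m(n))$.

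\medskip\noindent\emph{Upper bound.} Choose $d^-$ with $\max\{\frac2{2g+1},\frac1{m+1}\}<d^-<d$, and take $\Lambda$ from Proposition~\ref{prop:upper} for the pair $d^-<d$. Let $G$ be a large $H$-free $n$-vertex graph with $\delta(G)\ge dn$. We may assume that $\gamma:=\gamma_2(G)\ge\Lambda$. Note that $H\to C_{2g-1}$, so $H$ maps to every odd cycle of length at most $2g-1$.

We first show that
\begin{equation}\label{eq:linear}
\Psi_m(n)\ge n.
\end{equation}
Proposition~\ref{prop:upper}(b) gives a pinned $d^-$-template $(T,Z)$ with no thin homomorphism from $H$. Outcome (1) of Lemma~\ref{lem:cycle} would give a thin homomorphism. So we obtain a marked odd cycle $C$ as in (2).

For $e\in M(T)\cap E(C)$, let $\cF_e$ consist of the members of $\cB$ that are not matchings. For $e=e_z$, let $\cF_e$ consist of the members of $\cB$ with at least two vertices on the side corresponding to $z$. A perfect matching in the first case, and a star in the second, show that $\zar(n,\cF_e)\ge n$. So it suffices to show that $(\cF_e)$ is a blocker for $C$.

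Suppose that $\varphi:H\to C$ has $H_{\varphi,e}\notin\cF_e$ for all marked $e$. For $z\in Z\cap V(C)$, let $zy_z$ be the edge of $C$ at $z$ other than $e_z$. At most one vertex of $\varphi^{-1}(z)$ is incident with an edge mapped to $e_z$. Every other vertex of $\varphi^{-1}(z)$ has all its neighbours in $\varphi^{-1}(y_z)$. Move all these other vertices to a solid neighbour of $y_z$ in $T-Z$, which exists because $w(Z)=0$.

Do this for every $z$. Since $y_z\notin Z$, no neighbour of a moved vertex is moved. The result is a homomorphism $H\to T$ that sends at most one vertex to each element of $Z$ and sends no additional edge to $M(T)$. It is therefore thin, a contradiction. This proves \eqref{eq:linear}.

If $\gamma<\Lambda n$, then \eqref{eq:linear} finishes the proof. Otherwise, Proposition~\ref{prop:upper}(a) gives a $d^-$-template $T$ with $\gamma\le\Lambda\Phi_T(n)$. In particular $T$ has a blocker, so every homomorphism $H\to T$ uses a marked edge. Apply Lemma~\ref{lem:cycle} with $Z=\emptyset$. Outcome (1) is impossible, so $T$ contains a marked odd cycle $C$ of cost at most $m$, with the marking inherited from $T$. Every blocker for $T$ restricts to a blocker for $C$, and restriction cannot decrease the minimum in the definition of $\Phi$. Hence
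\[
\gamma\le\Lambda\Phi_T(n)\le\Lambda\Phi_C(n)\le\Lambda\Psi_m(n).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:blow}}

Let $\mathcal K$ be the family of members of $\cB$ that contain $K_{t,t}$. We use the standard relation $\zar(n,\mathcal K)=\zar(n,\{K_{t,t}\})=\Theta(\ex(n,K_{t,t}))$.

\paragraph{Lower bounds in (a) and (c).}
Let $H=F[t]$ with $\chi(F)=r+1$. Let $T$ be $K_{r+1}$ with one marked edge $e=uv$. Give $u$ and $v$ weight $1/(2r)$, and every other vertex weight $1/r$. This is a $d$-template for every $d<1-1/r$.

Let $\varphi:H\to T$. Colour each vertex of $F$ by an element of $V(T)\setminus\{u,v\}$ in the image of its class, if there is one, and by $*$ otherwise. At most $r$ colours are used, so some edge of $F$ is monochromatic. Adjacent classes have disjoint images, so that edge has colour $*$. One of its classes is then mapped entirely to $u$ and the other entirely to $v$. Thus $\cF_e=\mathcal K$ is a blocker, and Proposition~\ref{prop:lower}(a) gives the lower bounds.

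\paragraph{Upper bound in (a).}
By monotonicity we may assume $d<1/g$, and apply Theorem~\ref{thm:three} with $m=g$. A marked odd cycle $C$ of cost at most $g$ has length at most $2g-1$. Map $C_{2g-1}$ to $C$ by going round once and spending the remaining steps going back and forth on a solid edge. The induced homomorphism $\varphi:H\to C$ has $H_{\varphi,e}=K_{t,t}$ for every marked $e$. By \eqref{eq:single}, $\Psi_g(n)\le\zar(n,\{K_{t,t}\})$.

\paragraph{Upper bound in (c).}
Fix $d^-\in(\delta_H,d)$ and let $T$ be a $d^-$-template. By \eqref{eq:hom}, $F\to T$. Let $\varphi$ be the composition $F[t]\to F\to T$. Each $H_{\varphi,e}$ is the $t$-blow-up of an induced bipartite subgraph of $F$. That subgraph is a forest, since $F$ has no induced even cycle.

Choose a tree $J$ that contains each of these finitely many forests in both orientations. Since $J[t]$ is connected, \eqref{eq:single} gives $\Phi_T(n)\le\ex(2n,J[t])$. Grzesik, Janzer and Nagy \cite{GJN} proved that $\ex(n,J[t])=O(n^{2-1/t})$ for every tree $J$. Proposition~\ref{prop:upper}(a) completes the proof.

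\paragraph{Proof of (b).}
Here $H\to C_{2g-1}$ and $C_{2g-1}\subseteq H$, so $g$ is the least integer with $H\nrightarrow C_{2g+1}$. Let $ab$ be the edge between the two singleton classes.

Suppose $d>1/4$. We may assume $d<1/3$ and apply Theorem~\ref{thm:three} with $m=3$. A marked odd cycle of cost at most $3$ has exactly one marked edge and length at most $5$. Map $H$ to it as in (a), so that $ab$ is the only edge sent to the marked edge. By \eqref{eq:single}, $\Psi_3(n)=0$. So $D_H(n,d)=O(1)$.

Suppose $\frac2{2g+1}<d<1/4$. The upper bound follows from (a), because $H\subseteq C_{2g-1}[t]$. For the lower bound, let $C$ be the marked $7$-cycle with $(p_1,p_2)=(3,4)$. It has cost $4$, so it is a $d$-template by (P1). Let $\varphi:H\to C$, and let $V_i$, $i\in\mathbb Z_{2g-1}$, be the classes of $H$.

We choose a representative of each class. If $\varphi$ is constant on $V_i$, choose any vertex. If not, then $V_{i-1}\cup V_{i+1}$ is mapped to a single vertex $x$, and $\varphi(V_i)$ consists of both neighbours of $x$. In that case choose a vertex of $V_i$ whose image is a solid neighbour of $x$.

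The representatives form an odd cycle, so their images traverse every edge of $C$. By our choice, each marked edge $uv$ is traversed between two consecutive classes on which $\varphi$ is constant, with values $u$ and $v$.

No end of one marked edge of $C$ is equal or adjacent to an end of the other. So one marked edge $e$ contains neither $\varphi(a)$ nor $\varphi(b)$. Its two classes both have size $t$, so $H_{\varphi,e}\supseteq K_{t,t}$. Hence assigning $\mathcal K$ to both marked edges gives a blocker, and Proposition~\ref{prop:lower}(a) gives the lower bound. \qed

\end{document}
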